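\documentclass[11pt,a4paper,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\alph*),ref=(\alph*)}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{miniremark}[theorem]{}

\newcommand{\R}{\mathbf{R}}
\newcommand{\HM}{\mathscr{H}}
\newcommand{\LM}{\mathscr{L}}
\newcommand{\cnt}{\mathscr{C}}
\newcommand{\G}{\mathbf{G}(n,m)}
\newcommand{\var}{\mathbf{v}_m}
\newcommand{\oball}[2]{\mathbf{U}(#1,#2)}
\newcommand{\cball}[2]{\mathbf{B}(#1,#2)}
\newcommand{\am}{\boldsymbol{\alpha}(m)}
\newcommand{\haar}{\boldsymbol{\gamma}_{n,m}}
\newcommand{\jac}{\mathbf{j}}
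\newcommand{\rr}{\mathrm{r}}
\newcommand{\uu}{\mathrm{u}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\restrict}{\mathbin{\rule[1pt]{.5pt}{6pt}\rule[1pt]{4pt}{.5pt}}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Clos}{Clos}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Bdry}{Bdry}

\title{A short proof of the Fang--Kolasi\'nski existence theorem\\ for elliptic integrands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fang and Kolasi\'nski proved that a bounded continuous elliptic integrand has a
rectifiable minimiser in every class of closed subsets of~$\R^n$ which is
preserved by local deformations and local Hausdorff limits. We give a short
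proof of their theorem in full, in every dimension and co-dimension and with
unrectifiable and non-compact competitors allowed. Only textbook measure theory
is quoted. Federer--Fleming projections are replaced by a map onto the nerve of
a cover by cubes of random size, whose derivative is never estimated.
Rectifiability, unit density, and varifold convergence all come from the case
of equality in one chain of inequalities.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In the set-theoretic form of the Plateau problem, which goes back to
Reifenberg~\cite{Rei60} and Almgren~\cite{Alm68}, one seeks a closed subset
of~$\R^n$ of least weighted $m$~dimensional measure among those spanning a given
boundary. The weight may depend on the point and on the tangent plane. Fang and
Kolasi\'nski~\cite[3.20]{FK18} showed that, for an elliptic weight, a rectifiable
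minimiser exists as soon as the competitors form a \emph{good class}, that is,
a class closed under local deformations and local Hausdorff limits. In this
article we give a short and self-contained proof of that theorem. The definitions
and the statement (see~\ref{thm:main}) are in section~\ref{sec:main}. The
classical results we use are listed in~\ref{facts}.

The proof in~\cite{FK18} follows the plan of~\cite{Alm68}. It requires a smooth
deformation theorem on Whitney complexes, a perturbation lemma for unrectifiable
sets, slicing of varifolds, upper and lower density bounds, and a separate proof
of rectifiability. Several related theorems have been proven by other methods.
Fang~\cite{Fan16} makes the minimising sequence quasi-minimal with the help of
Feuvrier's polyhedral complexes. Harrison and Pugh~\cite{HP17} work with compact
rectifiable competitors and extract Reifenberg regular sequences. The direct
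method of De~Lellis, Ghiraldin, and Maggi~\cite{DGM17} and of De~Philippis,
De~Rosa, and Ghiraldin~\cite{DDG16} concerns the area and relies on Preiss'
theorem. Its anisotropic versions in arbitrary co-dimension~\cite{DDG20,DK20}
concern $\cnt^1$~integrands satisfying the atomic condition.
Labourie~\cite{Lab21} proves a limiting theorem for quasi-minimising sequences,
which covers continuous integrands and unrectifiable sets, and shows
in~\cite{Lab22} that the limit stays in Reifenberg's class. Both of these steps
use Federer--Fleming projections.

Our argument is shorter for three reasons. First, a good class is automatically
closed under \emph{continuous} deformations; see~\ref{lem:continuous}. Second,
once continuity suffices, a deformation theorem can be proven without cubical
complexes, central projections, or induction on skeleta;
see~\ref{thm:deformation}. We cover an open set by Whitney cubes with fixed
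centres and random side lengths and send each point to an average of nearby
centres. An $m$~dimensional simplex can occur in the image of a set~$E$ only if
the boundaries of $m$~cubes meet at a point of~$E$, and the probability of this
event is controlled by the measure of the rectifiable part of~$E$. This one
theorem removes unrectifiable parts, yields the lower density bound, and combs
the ``hair'' of a minimising sequence.

Third, we do not prove rectifiability in advance. Let $\mu$ be the infimum of the
functional~$\Phi_F$, let $V$ be the varifold limit of a minimising sequence, and
let $\Sigma^{\rr}$ be the rectifiable part of $\Sigma = \spt\|V\|$. We show that
\[
  \mu \ge \Phi_F(V) \ge \Phi_F(\Sigma^{\rr}) \ge \mu \,.
\]
The second inequality comes from ellipticity, applied only at points
of~$\Sigma^{\rr}$. The third holds because $\Sigma$ is a competitor up to a null
set, and the rectifiable part of any competitor of finite measure has energy at
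least~$\mu$. The resulting equalities show that $\Sigma$ is rectifiable and that
$V$ is the unit density varifold of~$\Sigma$.

Several ingredients are borrowed. Passing to a varifold limit, combing the hair,
discarding the unrectifiable part in small balls, testing a blow-up for
retractions onto a sphere, and identifying the tangent plane by the area formula
are all steps of~\cite{FK18}, where most of them are traced to~\cite{Alm68}. The
iteration in~\ref{thm:density} is of the kind used by David and Semmes~\cite{DS00}
and, for limit measures, in~\cite{DDG16}. Maps to nerves are due to Alexandroff
and Kuratowski; see~\cite[Chapter~V]{HW41}. Szpilrajn~\cite{Szp37} bounded
topological dimension by choosing generic spheres, and Federer~\cite{Fed47}
related it to the measure of projections. Quantitative relatives of these results
are the width estimates of Guth~\cite{Gut17} and Papasoglu~\cite{Pap20}. Averaging
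over the position of a grid is the idea behind the deformation theorems
of~\cite{FF60,Whi99}, and carving a space by successive balls of random radii is
standard in metric geometry; see, e.g.,~\cite{LN05}. Nerves are used together with
Federer--Fleming projections in~\cite{Lab22,BWY23}. We have not found in the
literature the construction of~\ref{thm:deformation}, which dispenses with those
projections.

We use closedness of the class under Hausdorff limits in an essential way. Thus
we do not recover the smooth deformation theorem of~\cite{FK18}, nor the results
of~\cite{DDG20,Lab21} for classes lacking this property.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation}

Integers $1 \le m < n$ are fixed throughout. Our notation is mostly that
of~\cite{Fed69} and~\cite{All72}. The open and closed balls are $\oball xr$ and
$\cball xr$, the image of~$A$ under~$f$ is $f[A]$, the symmetric difference of
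sets is $A \sd B$, and $\am$ is the volume of the unit ball of~$\R^m$. The
Grassmannian~$\G$ carries the invariant probability measure~$\haar$. For
$T,P \in \G$ we write $T_\natural$ for the orthogonal projection onto~$T$ and
$\jac_T(P)$ for the Jacobian of $T_\natural|_P$. The function $\jac_T$ is
continuous, takes values in~$[0,1]$, and equals~$1$ only at~$T$.

A varifold $V \in \mathbf{V}_m(U)$ is a Radon measure on $U \times \G$, and
varifolds converge weakly, in duality with compactly supported continuous
functions. The projection of~$V$ to~$U$ is $\|V\|$, and $\spt\|V\|$ is always
taken relative to~$U$. One has $\ud V(x,P) = \ud V^{(x)}(P) \ud\|V\|(x)$ with
probability measures $V^{(x)}$ on~$\G$; see~\cite[3.3]{All72}. We define the
rescaled varifold $V_{x,r}$ by
$V_{x,r}(\varphi) = r^{-m}\int \varphi((y-x)/r,P) \ud V(y,P)$.

\begin{miniremark}\label{facts}
Let $A \subseteq \R^n$ be a Borel set with $\HM^m(A) < \infty$. It is the disjoint
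union of an $(\HM^m,m)$~rectifiable Borel set~$A^{\rr}$ and a purely
$(\HM^m,m)$~unrectifiable Borel set~$A^{\uu}$, both unique up to null sets;
see~\cite[15.6]{Mat95}. Let $\lambda$ be a Radon measure over~$\R^n$. We shall use
the following facts.
\begin{enumerate}
\item\label{f:tan}
  For $\HM^m$ almost all $x \in A^{\rr}$ there is a plane $T_xA \in \G$ such that
  $\HM^m \restrict r^{-1}(A^{\rr}-x) \to \HM^m \restrict T_xA$ weakly as
  $r \downarrow 0$. The tangent planes of two rectifiable sets agree almost
  everywhere on their intersection; see~\cite[2.83, 2.85]{AFP00}.
\item\label{f:area}
  (Area formula; \cite[3.2.20]{Fed69}.) For $T \in \G$ one has
  $\HM^m(T_\natural[A^{\rr}]) \le \int_{A^{\rr}} \jac_T(T_xA) \ud\HM^m(x)$.
\item\label{f:BF}
  (Besicovitch--Federer theorem; \cite[18.1]{Mat95}.)
  $\HM^m(T_\natural[A^{\uu}]) = 0$ for $\haar$ almost all~$T$.
\item\label{f:vitali}
  (Vitali and Lebesgue theorems; \cite[2.8, 2.14]{Mat95}.) If each point of a set
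  is the centre of arbitrarily small balls from a family of closed balls, then a
  countable disjoint subfamily covers $\lambda$~almost all of the set. If $h$ is
  $\lambda$~integrable, then $\lambda$~almost every point is a Lebesgue point
  of~$h$ with respect to~$\lambda$.
\item\label{f:dens}
  If $B$ is a Borel set and
  $\limsup_{r \downarrow 0} r^{-m}\lambda(\cball xr) \ge t > 0$ for all $x \in B$,
  then $t\,\HM^m(B) \le \am \lambda(B)$; see~\cite[2.56]{AFP00}.
\item\label{f:blaschke}
  (Blaschke's theorem; \cite[2.10.21]{Fed69}.) The non-empty closed subsets of a
  compact metric space form a compact space in the Hausdorff metric.
\end{enumerate}
\end{miniremark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statement of the main result}\label{sec:main}

In this section $U \subseteq \R^n$ is an open set.

\begin{definition}[{cf.~\cite[3.1]{FK18}}]
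A map $f : \R^n \to \R^n$ of class~$\cnt^1$ is a \emph{basic deformation in~$U$}
if, for some bounded convex open set $O \subseteq U$, it maps $O$ into itself and
fixes all points outside~$O$. Finite compositions of such maps are called
\emph{admissible deformations in~$U$}.
\end{definition}

\begin{definition}[{cf.~\cite[3.3, 3.4]{FK18}}]\label{def:good}
For $A,B \subseteq \R^n$ and a compact set~$K$ put
\[
  d_{\HM,K}(A,B) = \max\Bigl\{ \sup_{x \in K \cap A} \dist(x,B) ,\,
  \sup_{x \in K \cap B} \dist(x,A) \Bigr\} \,,
\]
where $\sup\varnothing = 0$ and $\dist(x,\varnothing) = \infty$. A non-empty
family~$\mathcal C$ of closed subsets of~$\R^n$ is a \emph{good class in~$U$} if
\begin{enumerate}
\item $f[S] \in \mathcal C$ whenever $S \in \mathcal C$ and $f$ is an admissible
  deformation in~$U$;
\item\label{good:limit} a closed set~$S$ belongs to~$\mathcal C$ whenever there are
  $S_i \in \mathcal C$ with $d_{\HM,K}(S_i \cap U, S \cap U) \to 0$ for every
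  compact $K \subseteq U$.
\end{enumerate}
\end{definition}

\begin{definition}[{cf.~\cite[3.6--3.15]{FK18}}]
A \emph{$\cnt^0$~integrand} is a continuous function
$F : \R^n \times \G \to [0,\infty)$. It is \emph{bounded} if
$0 < \inf F \le \sup F < \infty$. We put $\Phi_F(V) = \int F \ud V$ for a
varifold~$V$. To a Borel set~$A$ with $\HM^m(A) < \infty$ we associate the varifold
\[
  \var(A)(\varphi) = \int_{A^{\rr}} \varphi(x,T_xA) \ud\HM^m(x)
  + \int_{A^{\uu}} \int \varphi(x,P) \ud\haar(P) \ud\HM^m(x)
\]
and the energy $\Phi_F(A) = \Phi_F(\var(A))$. If $F$ is bounded, sets of infinite
measure have infinite energy. A continuous function $\psi : \G \to [0,\infty)$,
such as $F^x = F(x,\cdot)$, is regarded as an integrand independent of the point,
and we set
\[
  \Psi_\psi(A) = \Phi_\psi(A^{\rr}) + \HM^m(A^{\uu}) \max\psi \,.
\]
\end{definition}

\begin{definition}[{cf.~\cite[3.16]{FK18}}]\label{def:elliptic}
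A $\cnt^0$~integrand~$F$ is \emph{elliptic} if there is a continuous function
$c : \R^n \to (0,\infty)$ with the following property. Let $x \in \R^n$,
$T \in \G$, and $R = T \cap \Bdry\cball 01$. Let $Y$ be a compact set with
$\HM^m(Y) < \infty$ such that no Lipschitz map $\R^n \to \R^n$ fixing the points
of~$R$ maps $Y$ onto~$R$. Then
\[
  \Psi_{F^x}(Y) - \am F(x,T) \ge c(x) \bigl( \HM^m(Y) - \am \bigr) \,.
\]
\end{definition}

The following is~\cite[3.20]{FK18}, supplemented by a last sentence which ties the
conclusion to an arbitrary minimising sequence.

\begin{theorem}\label{thm:main}
Assume $\mathcal C$ is a good class in~$U$, $F$ is a bounded elliptic
$\cnt^0$~integrand, and $\mu = \inf\{ \Phi_F(A \cap U) : A \in \mathcal C \}$ is
finite. Then there are $S, S_1, S_2, \ldots \in \mathcal C$ such that, with
$V = \var(S \cap U)$,
\begin{enumerate}
\item\label{m:rect} $S \cap U$ is $(\HM^m,m)$~rectifiable, and so
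  $\HM^m(S \cap U) < \infty$;
\item\label{m:min} $\Phi_F(S_i \cap U) \to \Phi_F(S \cap U) = \mu$;
\item\label{m:var} $\var(S_i \cap U) \to V$ in $\mathbf{V}_m(U)$;
\item\label{m:haus} $d_{\HM,K}(S_i \cap U, S \cap U) \to 0$ for every compact
  $K \subseteq U$.
\end{enumerate}
If $\R^n \setminus U$ is compact and some minimising sequence in~$\mathcal C$
consists of compact sets, then one can also ensure that
\begin{enumerate}[resume]
\item\label{m:bdd} $\diam\spt\|V\| < \infty$ and $\sup_i \diam(S_i \cap U) < \infty$.
\end{enumerate}
Moreover, given any minimising sequence in~$\mathcal C$ (of compact sets,
if~\ref{m:bdd} is required), the sets~$S_i$ can be chosen so that
$\HM^m((S_i \sd \widetilde S_i) \cap U) \to 0$ for some subsequence
$(\widetilde S_i)$ of it.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Continuous deformations of competitors}

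From now on $U$, $\mathcal C$, $F$, and $\mu$ are as in~\ref{thm:main}, and
$a = \inf F$, $b = \sup F$. A~\emph{competitor} is a set of the form $S \cap U$
with $S \in \mathcal C$. Here we record how competitors are compared and show that
they may be deformed by continuous maps.

\begin{miniremark}\label{topology}
Let $\mathcal X$ be the family of relatively closed subsets of~$U$. We write
$E_i \to E$ in~$\mathcal X$ if
\[
  \lim_{i \to \infty} \dist(x,E_i) = 0 \quad \text{for $x \in E$} \,, \qquad
  \liminf_{i \to \infty} \dist(x,E_i) > 0 \quad \text{for $x \in U \setminus E$} \,.
\]
Since distance functions are $1$-Lipschitz, this is equivalent to
$d_{\HM,K}(E_i,E) \to 0$ for all compact $K \subseteq U$. It is also equivalent to
Hausdorff convergence of $E_i \cup \{\infty\}$ to $E \cup \{\infty\}$ in the
one-point compactification of~$U$. Hence $\mathcal X$ is compact and metrisable
by~\ref{facts}\ref{f:blaschke}. Applying~\ref{def:good}\ref{good:limit} to
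$S = \Clos E$ we see that any limit~$E$ of competitors is a competitor.
\end{miniremark}

\begin{miniremark}
Let $E$ and $E'$ be competitors with $\HM^m(E) < \infty$. Suppose
$E' \subseteq (E \setminus A) \cup A'$, where $A$ is a Borel subset of~$E$. The
energy is additive on disjoint sets by~\ref{facts}\ref{f:tan}, so
$\mu \le \Phi_F(E') \le \Phi_F(E) - \Phi_F(A) + b\,\HM^m(A')$. Therefore
\begin{equation}\label{eq:compare}
  a\,\HM^m(A) \le b\,\HM^m(A') + \Phi_F(E) - \mu \,.
\end{equation}
\end{miniremark}

\begin{lemma}\label{lem:continuous}
Let $Z \subseteq U$ be compact and convex. Let $f : \R^n \to \R^n$ be continuous,
with $f[Z] \subseteq Z$ and $f(x) = x$ for $x \notin Z$. If $E$ is a competitor,
then so is $f[E]$.
\end{lemma}

\begin{proof}
Choose $\eps > 0$ with $O = Z + \oball 0{3\eps} \subseteq U$. Let $f_k$ be the
convolution of~$f$ with an even non-negative mollifier supported in
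$\cball 0{\eps/k}$. If $\dist(x,Z) > \eps$, then $f_k(x) = x$. Otherwise $f_k(x)$
is an average of points of the compact convex set
$Z + \cball 0{2\eps} \subseteq O$. Thus $f_k$ is a basic deformation and $f_k[E]$
is a competitor. The set $f[E] = f[E \cap Z] \cup (E \setminus \Int Z)$ belongs
to~$\mathcal X$, and $f_k[E] \to f[E]$ because $f_k \to f$ uniformly. Now
apply~\ref{topology}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deformation theorem}

We deform a set~$E$ inside an open set~$W$. Away from a boundary layer of width
comparable to $\HM^m(E)^{1/m}$, the image lies in a null set which \emph{does not
depend on~$E$}. The measure of the whole image is controlled by the
\emph{rectifiable} part of~$E$ inside that layer.

\begin{theorem}\label{thm:deformation}
There exists $\Gamma = \Gamma(n) \in (1,\infty)$ with the following property. Let
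$W \subseteq \R^n$ be open and bounded, and set $d(x) = \dist(x,\R^n \setminus W)$.
Then there is a relatively closed set $N = N(W) \subseteq W$ with $\HM^m(N) = 0$
such that, whenever
\[
  E \subseteq W \text{ is relatively closed} \,, \quad \HM^m(E) < \infty \,, \quad
  \delta = \Gamma\,\HM^m(E)^{1/m} \,,
\]
there exists a continuous map $f : \R^n \to \R^n$ satisfying
\begin{enumerate}
\item\label{d:move} $|f(x) - x| \le d(x)/4$ for $x \in \R^n$;
\item\label{d:null} $\{ y \in f[E] : d(y) > \delta \} \subseteq N$;
\item\label{d:meas}
  $\HM^m(f[E]) \le \Gamma\,\HM^m(\{ x \in E^{\rr} : d(x) \le \delta \})$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: a Whitney cover and the set~$N$.}
Put $\eta = 1/(15\sqrt n)$. Choose a maximal disjoint family of balls of the form
$\cball v{\eta d(v)/3}$ with $v \in W$. Let $v_1, v_2, \ldots$ be their centres and
set
\[
  r_j = \eta\,d(v_j) \,, \qquad
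  B_j = \cball{v_j}{3\sqrt n\,r_j} = \cball{v_j}{d(v_j)/5} \,.
\]
For $x \in W$ maximality gives an index~$j$ with
$3|x-v_j| \le \eta(d(x) + d(v_j)) \le 2r_j + \eta|x-v_j|$. Hence the balls
$\oball{v_j}{r_j}$ cover~$W$. Moreover,
\begin{equation}\label{eq:whitney}
  \tfrac 45 d(v_j) \le d(x) \le \tfrac 65 d(v_j)
  \quad \text{and} \quad |x - v_j| \le \tfrac 14 d(x)
  \qquad \text{for $x \in B_j$} \,.
\end{equation}
In particular $\frac 23 \le r_i/r_j \le \frac 32$ if $B_i$ meets~$B_j$. Comparing
volumes of the disjoint balls $\cball{v_i}{r_i/3}$, we see that the number of
balls~$B_i$ meeting a given~$B_j$ is bounded in terms of~$n$. Thus the
family~$\{B_j\}$ is locally finite in~$W$.

For a finite non-empty set~$J$ of indices put
\[
  B_J = \bigcap_{j \in J} B_j \,, \qquad r_J = \min_{j \in J} r_j \,, \qquad
  \Delta_J = \conv\{ v_j : j \in J \} \,.
\]
Let $\mathcal J_k$ consist of the $k$-element sets~$J$ with $B_J \ne \varnothing$.
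By~\eqref{eq:whitney},
\begin{equation}\label{eq:simplex}
  \Delta_J \subseteq \cball x{d(x)/4} \qquad \text{for $x \in B_J$} \,,
\end{equation}
so the sets $\Delta_J$ with $B_J \ne \varnothing$ also form a locally finite family
in~$W$. Define
\begin{gather*}
  N = \bigcup\{ \Delta_J : J \in \mathcal J_1 \cup \dots \cup \mathcal J_m \} \,, \\
  L_J = \bigcup\{ \Delta_I : J \subseteq I \in \mathcal J_{m+1} \}
  \quad \text{for $J \in \mathcal J_m$} \,.
\end{gather*}
The set~$N$ is closed in~$W$. It is $\HM^m$~null, being a countable union of
convex sets of dimension less than~$m$. By~\eqref{eq:whitney}, \eqref{eq:simplex},
and the bounded overlap, there is $C = C(n) \ge 1$ such that, for
$J \in \mathcal J_m$,
\begin{equation}\label{eq:C}
  \HM^m(L_J) \le C r_J^m \,, \qquad
  d \le C r_J \ \text{ on } B_J \cup L_J \,, \qquad
  m^{m/2} \sum_{I \in \mathcal J_m} \mathbf{1}_{B_I} \le C \,.
\end{equation}
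We set $\Gamma = 3C^2$.

\smallskip
\emph{Step 2: random cubes.}
Let $E$ be given. By~\ref{facts}\ref{f:BF}, almost every orthonormal basis
$e_1,\ldots,e_n$ of~$\R^n$ has the property that $E^{\uu}$ projects onto a null set
in each plane spanned by $m$ of its vectors. Fix such a basis and define
\[
  u_j(x) = r_j^{-1} \max_{1 \le k \le n} |(x - v_j) \cdot e_k| \,, \qquad
  u_J = (u_j)_{j \in J} : \R^n \to \R^J \,.
\]
The cubes $\{u_j < 1\}$ cover~$W$, and $\{u_j \le 3\} \subseteq B_j$. Let
$t_1,t_2,\ldots$ be independent random variables, uniformly distributed in~$[1,2]$.
Call $J \in \mathcal J_m \cup \mathcal J_{m+1}$ \emph{active} if
\[
  (t_j)_{j \in J} \in u_J[E \cap B_J] \,,
\]
that is, if the boundaries of the cubes $\{u_j \le t_j\}$, $j \in J$, have a common
point in~$E$. The probability of this event is at most the Lebesgue measure of the
compact set $u_J[E \cap B_J]$.

Since $u_J$ is Lipschitz and $\HM^{m+1}(E) = 0$, almost surely no member
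of~$\mathcal J_{m+1}$ is active. Let $J \in \mathcal J_m$. The space~$\R^n$ is a
finite union of sets on which each $u_j$, $j \in J$, is an affine function of a
single coordinate. On each of these sets $u_J$ is the projection onto a coordinate
$m$-plane followed by an affine map. Hence $\LM^m(u_J[E^{\uu}]) = 0$. As
$\Lip u_J \le \sqrt m / r_J$, the probability that $J$ is active is at most
\[
  m^{m/2}\, r_J^{-m}\, \HM^m(E^{\rr} \cap B_J) \,.
\]
For $s \in [0,\infty]$ let $\Xi_s$ be the sum of $r_J^m$ over all active
$J \in \mathcal J_m$ with $r_J \le s$. By~\eqref{eq:C}, the expectation of~$\Xi_s$
is at most $C\,\HM^m(E^{\rr} \cap \{d \le Cs\})$.

Now take $s = (3C\,\HM^m(E))^{1/m}$, so that $Cs \le \delta$. A non-negative random
variable exceeds three times its mean with probability at most~$1/3$. We may
therefore fix the numbers~$t_j$ so that no member of~$\mathcal J_{m+1}$ is active
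and
\[
  \Xi_\infty \le s^m \,, \qquad \Xi_s \le 3C\,\HM^m(E^{\rr} \cap \{d \le \delta\}) \,.
\]
The first inequality forces $r_J \le s$ for each active~$J$, whence
$\Xi_\infty = \Xi_s$. Denoting by~$L$ the union of the sets~$L_J$ over all
active~$J$, we obtain from~\eqref{eq:C}
\begin{equation}\label{eq:L}
  L \subseteq \{ d \le \delta \} \,, \qquad
  \HM^m(L) \le C\,\Xi_\infty \le \Gamma\,\HM^m(E^{\rr} \cap \{d \le \delta\}) \,.
\end{equation}

\smallskip
\emph{Step 3: the map.}
Each index lies in only finitely many members of
$\mathcal J_m \cup \mathcal J_{m+1}$, and the sets $u_J[E \cap B_J]$ are compact.
So we can choose $\eps_j \in (0,1)$ such that
\begin{equation}\label{eq:gap}
  u_J[E \cap B_J] \cap \prod_{j \in J} [t_j, t_j + \eps_j] = \varnothing
  \quad \text{for each inactive $J \in \mathcal J_m \cup \mathcal J_{m+1}$} \,.
\end{equation}
Let $\chi_j : \R^n \to [0,1]$ be continuous, equal to~$1$ on $\{u_j \le t_j\}$ and
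to~$0$ on $\{u_j \ge t_j + \eps_j\}$. Then $\chi_j$ vanishes outside~$B_j$, and at
each point of~$W$ some $\chi_j$ equals~$1$. The functions
$\varphi_j = \chi_j \prod_{i<j} (1 - \chi_i)$ satisfy
$\sum_{j \le k} \varphi_j = 1 - \prod_{j \le k}(1 - \chi_j)$, so they form a locally
finite partition of unity on~$W$. Set
\[
  f(x) = \sum_j \varphi_j(x)\,v_j \quad \text{for $x \in W$} \,, \qquad
  f(x) = x \quad \text{for $x \notin W$} \,.
\]
Item~\ref{d:move} follows from~\eqref{eq:whitney}. It shows that $f$, which is
continuous on~$W$, is continuous on~$\R^n$.

Let $x \in E$. Let $k$ be the least index with $\chi_k(x) = 1$, and put
$J = \{ j < k : \chi_j(x) > 0 \}$. Then
\[
  x \in B_{J \cup \{k\}} \,, \qquad f(x) \in \Delta_{J \cup \{k\}} \,, \qquad
  t_j < u_j(x) < t_j + \eps_j \quad \text{for $j \in J$} \,.
\]
By~\eqref{eq:gap}, every subset of~$J$ with $m$ or $m+1$ elements is active. Hence
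$J$ has at most $m$~elements. If it has fewer, then $f(x) \in N$. If it has
exactly~$m$, then it is active and $f(x) \in L_J$. Thus $f[E] \subseteq N \cup L$,
and \ref{d:null} and~\ref{d:meas} follow from~\eqref{eq:L}.
\end{proof}

\begin{remark}\label{rem:deform}
By~\ref{thm:deformation}\ref{d:move}, the map~$f$ sends $W$ into itself and fixes
all other points. Suppose $W$ lies in a closed ball contained in~$U$, and $E$ is a
competitor of finite measure. If $f$ is the map associated to $E \cap W$, then
\[
  f[E] = (E \setminus W) \cup f[E \cap W]
\]
is a competitor by~\ref{lem:continuous}. We say that it is obtained by
\emph{deforming $E$ in~$W$}.
\end{remark}

\begin{corollary}\label{cor:unrect}
If $E$ is a competitor and $\HM^m(E) < \infty$, then $\Phi_F(E^{\rr}) \ge \mu$.
Consequently $a\,\HM^m(E^{\uu}) \le \Phi_F(E) - \mu$.
\end{corollary}

\begin{proof}
Let $\eps > 0$. By outer regularity of $\HM^m \restrict E^{\rr}$ there is an open
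set~$O$ with $E^{\uu} \subseteq O \subseteq U$ and $\HM^m(E^{\rr} \cap O) < \eps$.
Apply~\ref{facts}\ref{f:vitali} to the closed balls in~$O$ whose boundaries are
$\HM^m \restrict E$~null. We get finitely many disjoint open balls, with closures
in~$O$, whose union~$W$ satisfies $\HM^m(E^{\uu} \setminus W) < \eps$.
Deforming~$E$ in each of them in turn, we obtain a competitor~$E'$ with
$E' \setminus W = E \setminus W$ and, by~\ref{thm:deformation}\ref{d:meas},
$\HM^m(E' \cap W) \le \Gamma\eps$. Hence
$\mu \le \Phi_F(E') \le \Phi_F(E^{\rr}) + b(1 + \Gamma)\eps$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower density ratio bound}

We now pass to the varifold limit of a minimising sequence. If a ball carries
little mass, then by the deformation theorem a fixed fraction of this mass lies in
a thin layer at its boundary. Removing such layers one after another, we exhaust
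the mass before reaching the centre.

\begin{miniremark}\label{setup}
For the rest of the paper $(E_i)$ is a sequence of competitors of finite measure
such that
\[
  \Phi_F(E_i) \to \mu \,, \qquad \var(E_i) \to V \in \mathbf{V}_m(U) \,,
\]
and $\Sigma = \spt\|V\|$. Since $a\,\HM^m(E_i) \le \Phi_F(E_i)$, every minimising
sequence has a subsequence of this kind. By lower semicontinuity,
$a\,\|V\|(U) \le \Phi_F(V) \le \mu$. We shall use freely that
$\limsup_i \HM^m(E_i \cap K) \le \|V\|(K)$ for compact $K \subseteq U$, and
$\liminf_i \HM^m(E_i \cap O) \ge \|V\|(O)$ for open $O \subseteq U$.

A sequence of competitors $(E_k')$ is a \emph{modification} of~$(E_i)$ if
$\HM^m(E_k' \sd E_{i_k}) \to 0$ for some $i_1 < i_2 < \cdots$. In that case
$\Phi_F(E_k') \to \mu$ and $\var(E_k') \to V$ as well.
\end{miniremark}

\begin{theorem}\label{thm:density}
There exists $\gamma = \gamma(n,m,b/a) > 0$ such that
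$\|V\|(\cball xr) \ge \gamma r^m$ whenever $x \in \Sigma$ and
$\cball xr \subseteq U$. In consequence,
\begin{equation}\label{eq:ac}
  \gamma\,\HM^m \restrict \Sigma \le \am\,\|V\|
  \qquad \text{and} \qquad \HM^m(\Sigma) < \infty \,.
\end{equation}
\end{theorem}

\begin{proof}
For $0 < s \le r$ put $M(s) = \|V\|(\cball xs) > 0$ and
$s' = s - 2\Gamma M(s)^{1/m}$. Suppose $s' > 0$ and deform each~$E_i$ in
$W = \oball xs$. For large~$i$ the number~$\delta$ of~\ref{thm:deformation} is less
than $\frac 32 \Gamma M(s)^{1/m}$, so the boundary layer lies in the compact set
\[
  K = \{ y : s - \tfrac 32 \Gamma M(s)^{1/m} \le |y - x| \le s \}
  \subseteq \cball xs \setminus \cball x{s'} \,.
\]
From~\eqref{eq:compare} and~\ref{thm:deformation}\ref{d:meas} we get
\[
  a\,\HM^m(E_i \cap W) \le b\,\Gamma\,\HM^m(E_i \cap K) + \Phi_F(E_i) - \mu \,.
\]
Letting $i \to \infty$ gives $a M(s') \le b\,\Gamma (M(s) - M(s'))$, that is,
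\[
  M(s') \le \kappa^m M(s) \,, \qquad \text{where }
  \kappa = \Bigl( \frac{b\,\Gamma}{a + b\,\Gamma} \Bigr)^{1/m} < 1 \,.
\]
Assume that $\bar r = r - 2\Gamma M(r)^{1/m}/(1-\kappa)$ is positive. Set $s_0 = r$
and $s_{k+1} = s_k'$. By induction,
\[
  s_k \ge r - 2\Gamma M(r)^{1/m} \sum_{l=0}^{k-1} \kappa^l > \bar r
  \qquad \text{and} \qquad M(s_k) \le \kappa^{km} M(r) \,.
\]
Hence $M(\bar r) = 0$, which contradicts $x \in \Sigma$. So $\bar r \le 0$, and we
may take $\gamma = ((1-\kappa)/(2\Gamma))^m$. Finally, \eqref{eq:ac} follows
from~\ref{facts}\ref{f:dens}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Combing the hair}

A limit of $(E_i)$ in~$\mathcal X$ may be much larger than~$\Sigma$. We repair
this one ball at a time. In a ball away from~$\Sigma$ the width of the boundary
layer tends to zero, so the deformed sets can accumulate there only on the fixed
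null set~$N$.

\begin{lemma}\label{lem:comb}
Let $\Omega = \{ x \in \R^n : \dist(x,\bigcup_i E_i) \le 2 \}$. There exist a
competitor~$X$ and a modification $(E_k')$ of~$(E_i)$ such that
\[
  E_k' \subseteq \Omega \,, \qquad E_k' \to X \,, \qquad
  \Sigma \subseteq X \,, \qquad \HM^m(X \setminus \Sigma) = 0 \,.
\]
\end{lemma}

\begin{proof}
Let $\mathcal Y \subseteq \mathcal X$ be the set of limits of those convergent
modifications of~$(E_i)$ whose terms lie in~$\Omega$. By a diagonal argument
$\mathcal Y$ is closed, hence compact. It contains a subsequential limit~$X_0$
of~$(E_i)$. Each member of~$\mathcal Y$ is a competitor. It also contains~$\Sigma$,
because any neighbourhood of a point of~$\Sigma$ meets all but finitely many terms
of any modification.

Let $Y \in \mathcal Y$, and let $W \subseteq \Omega$ be an open ball with
$\Clos W \subseteq U \setminus \Sigma$. We claim that there is $Y' \in \mathcal Y$
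with
\begin{equation}\label{eq:comb}
  Y' \subseteq (Y \setminus W) \cup N(W) \,.
\end{equation}
Take a modification $A_k \subseteq \Omega$ converging to~$Y$, and let $f_k$ be the
map deforming~$A_k$ in~$W$. Since $\|V\|(\Clos W) = 0$, we have
$\HM^m(A_k \cap W) \to 0$. Thus the corresponding numbers~$\delta_k$ tend to zero
and, by~\ref{thm:deformation}\ref{d:meas}, the sets $f_k[A_k] \subseteq \Omega$
again form a modification. Passing to a subsequence, we may assume that they
converge to some $Y' \in \mathcal Y$. Each $y \in Y'$ is a limit of points
$f_k(x_k)$ with $x_k \in A_k$. If $y \in W$, then $y \in N(W)$
by~\ref{thm:deformation}\ref{d:null}. If $y \notin W$,
then~\ref{thm:deformation}\ref{d:move} gives
$d(x_k) \le \frac 43 d(f_k(x_k)) \to 0$, so $x_k \to y$ and $y \in Y$. This proves
the claim.

Choose a cover of $U \setminus \Sigma$, locally finite in this open set, by open
balls of radii at most~$1$ with closures in $U \setminus \Sigma$. Let
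$W_1,W_2,\ldots$ be those of them which meet~$X_0$. They lie in~$\Omega$ and cover
$X_0 \setminus \Sigma$. By~\eqref{eq:comb} we find successively
$X_k \in \mathcal Y$ with $X_k \subseteq (X_{k-1} \setminus W_k) \cup N(W_k)$. Then
\[
  X_k \subseteq \bigl( X_0 \setminus (W_1 \cup \dots \cup W_k) \bigr)
  \cup N(W_1) \cup \dots \cup N(W_k) \,.
\]
If there are only finitely many balls, let $X$ be the last of the sets~$X_k$.
Otherwise let $X \in \mathcal Y$ be a subsequential limit of~$(X_k)$. Each
$y \in X \setminus \Sigma$ has a neighbourhood which misses $W_k$ for all
large~$k$. In that neighbourhood the sets~$X_k$ eventually decrease, so
$y \in X_k$ for all large~$k$. In both cases $X \setminus \Sigma$ is contained in
the null set $\bigcup_k N(W_k)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rectifiability and unit density of the limit varifold}

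We first consider a point at which $V$ blows up to a varifold carried by a
plane~$T$. After rescaling, we deform the minimising sequence into a thin slab
around~$T$ and pinch it onto the unit sphere of~$T$. The piece cut off in this way
cannot be retracted onto the sphere, since a retraction would save a definite
amount of energy. So ellipticity applies to this piece, and its projection covers
the unit disc. The two resulting inequalities are all that is needed to finish the
proof of~\ref{thm:main}.

\begin{lemma}\label{lem:blowup}
Assume $x \in U$, $T \in \G$, $\sigma$ is a Radon measure over~$\G$ of total mass
$\theta > 0$, and $V_{x,r} \to (\HM^m \restrict T) \times \sigma$ as
$r \downarrow 0$. Then
\[
  \int \jac_T \ud\sigma \ge 1 \qquad \text{and} \qquad
  \int F^x \ud\sigma \ge F(x,T) + c(x)(\theta - 1) \,.
\]
\end{lemma}

\begin{proof}
We may assume $x = 0$. Put $B = \cball 01$, $R = T \cap \Bdry B$, and
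$R(t) = R + \cball 0t$. The quantity
\[
  \tau(\eps) = (1 + 5^m)\,\theta\,\HM^m(T \cap R(3\eps))
\]
tends to zero with~$\eps$. Fix $\eps \in (0,1/6)$ so small that
$b\,\tau(\eps) < a\,\theta\,\am$, and set $Z = \{ y \in B : \dist(y,T) \le \eps \}$.

\smallskip
\emph{Step 1: passing to the slab.}
Choose $r_j \downarrow 0$ with $\cball 0{2r_j} \subseteq U$. If $i_j \to \infty$
fast enough, then the sets $A_j = r_j^{-1} E_{i_j}$ satisfy
\begin{equation}\label{eq:Aj}
  \begin{gathered}
    r_jA_j \text{ is a competitor} \,, \qquad
    r_j^{-m} \bigl( \Phi_F(r_jA_j) - \mu \bigr) \to 0 \,, \\
    \var(A_j) \to (\HM^m \restrict T) \times \sigma \,.
  \end{gathered}
\end{equation}
Let $W = \{ y \in \oball 02 : \dist(y,T) > \eps/2 \}$. Then
$\HM^m(A_j \cap W) \to 0$. Replace each~$A_j$ by its image under the map
which~\ref{thm:deformation} associates to $A_j \cap W$. This changes $A_j$ by a set
whose measure tends to zero, so by~\ref{lem:continuous} the
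properties~\eqref{eq:Aj} persist. Every point of $B \setminus Z$ is at distance at
least $\eps/2$ from $\R^n \setminus W$. Hence
\ref{thm:deformation}\ref{d:null} and~\ref{cor:unrect} give, respectively,
\begin{equation}\label{eq:slab}
  \HM^m(A_j \cap B \setminus Z) = 0 \quad \text{for large $j$} \,, \qquad
  \HM^m(A_j^{\uu}) \to 0 \,.
\end{equation}

\smallskip
\emph{Step 2: pinching.}
On $R(3\eps)$ the nearest point projection onto~$R$ is
$\pi(y) = T_\natural y / |T_\natural y|$. It satisfies $\|\mathrm{D}\pi(y)\| \le 2$
and $|\pi(y) - y| \le 3\eps$ there. Define $q(y) = y$ for $y \notin R(3\eps)$, and
\[
  q(y) = y + \min\{ 1 ,\, 3 - \dist(y,R)/\eps \}\,(\pi(y) - y)
  \qquad \text{for $y \in R(3\eps)$} \,.
\]
Then $\Lip q \le 2 + 3 = 5$, $q[R(2\eps)] = R$, and $q$ maps $\cball 02$ into
itself. Set
\[
  Y_j = q[A_j \cap Z] \cup R \,, \qquad
  G_j = (A_j \cap R(3\eps)) \cup q[A_j \cap R(3\eps)] \,.
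\]
Each $Y_j$ is compact and has finite measure. By~\eqref{eq:slab}
and~\eqref{eq:Aj},
\begin{equation}\label{eq:Gj}
  \HM^m(Y_j \sd (A_j \cap B)) \le \HM^m(G_j) \quad \text{for large $j$} \,, \qquad
  \limsup_{j \to \infty} \HM^m(G_j) \le \tau(\eps) \,.
\end{equation}
For any continuous $\psi : \G \to [0,\infty)$ we have
$\Phi_\psi(A_j \cap B) \to \am \int \psi \ud\sigma$, because $\HM^m(R) = 0$.
By~\eqref{eq:slab} the same holds for $\Psi_\psi(A_j \cap B)$.
So~\eqref{eq:Gj} yields
\begin{equation}\label{eq:psi}
  \limsup_{j \to \infty} \Bigl| \Psi_\psi(Y_j) - \am \int \psi \ud\sigma \Bigr|
  \le \tau(\eps) \max\psi \,.
\end{equation}

\smallskip
\emph{Step 3: for large~$j$, no Lipschitz map $\rho : \R^n \to \R^n$ fixing the
points of~$R$ maps $Y_j$ into~$R$.}
Suppose $\rho$ is such a map. Composing it with the nearest point projection
onto~$B$, we may assume that its values lie in~$B$. Points of $Z \cap \Bdry B$ are
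within $\sqrt 2\,\eps$ of~$R$, so the closure of $Z \setminus R(2\eps)$ is a compact
subset of $\oball 01$. Let $\chi : \R^n \to [0,1]$ be Lipschitz, equal to~$1$ on
$Z \setminus R(2\eps)$ and to~$0$ outside~$B$. Put
\[
  g = \chi \cdot (\rho \circ q) + (1 - \chi) \cdot q \,.
\]
This Lipschitz map sends $\cball 02$ into itself and fixes all other points. Thus
$r_j\,g[A_j]$ is a competitor by~\ref{lem:continuous}. Since $\rho \circ q = q$ on
$R(2\eps)$, we have $g = \rho \circ q$ on all of~$Z$, and so
$g[A_j \cap Z] \subseteq R$. Outside~$B$ we have $g = q$. Therefore
\[
  g[A_j] \subseteq (A_j \setminus B) \cup G_j \cup R \cup g[A_j \cap B \setminus Z] \,.
\]
The last two sets are null for large~$j$, by~\eqref{eq:slab}.
Now~\eqref{eq:compare}, after rescaling, gives
\[
  a\,\HM^m(A_j \cap B) \le b\,\HM^m(G_j)
  + r_j^{-m} \bigl( \Phi_F(r_jA_j) - \mu \bigr) \,.
\]
If this held for infinitely many~$j$, we would get
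$a\,\theta\,\am \le b\,\tau(\eps)$, contrary to the choice of~$\eps$.

\smallskip
\emph{Step 4: conclusion.}
Let $j$ be large. By Step~3 and~\ref{def:elliptic},
\begin{equation}\label{eq:ell}
  \Psi_{F^x}(Y_j) - \am F(x,T) \ge c(x) \bigl( \HM^m(Y_j) - \am \bigr) \,.
\end{equation}
Moreover, $T \cap B \subseteq T_\natural[Y_j]$. Indeed, a point $z \in T \cap B$
omitted by $T_\natural[Y_j]$ would not lie in~$R$. Then $T_\natural$ followed by
the central projection from~$z$ onto~$R$ would be a Lipschitz retraction of the
compact set~$Y_j$ onto~$R$, and any Lipschitz extension of it to~$\R^n$ would
contradict Step~3. Hence, by~\ref{facts}\ref{f:area},
\begin{equation}\label{eq:proj}
  \am \le \HM^m(T_\natural[Y_j^{\rr}]) + \HM^m(Y_j^{\uu}) \le \Psi_{\jac_T}(Y_j) \,.
\end{equation}
Note that $\HM^m(Y_j) = \Psi_1(Y_j)$. In~\eqref{eq:ell} and~\eqref{eq:proj} let
$j \to \infty$, using~\eqref{eq:psi} with $\psi = F^x$, $\psi = 1$, and
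$\psi = \jac_T$. Then let $\eps \downarrow 0$.
\end{proof}

\begin{proof}[Proof of~\ref{thm:main}]
Take any minimising sequence in~$\mathcal C$, intersect its terms with~$U$, and
pass to a subsequence $(E_i)$ as in~\ref{setup}. Let $X$ and $(E_k')$ be given
by~\ref{lem:comb}. By~\eqref{eq:ac} the competitor~$X$ has finite measure, so
\ref{cor:unrect} gives
\begin{equation}\label{eq:lower}
  \Phi_F(\Sigma^{\rr}) = \Phi_F(X^{\rr}) \ge \mu \,.
\end{equation}

Put $\nu = \HM^m \restrict \Sigma^{\rr}$. By~\eqref{eq:ac} we have $\nu = h\|V\|$
for a bounded Borel function $h \ge 0$. Fix a countable dense set of continuous
functions~$\psi$ on~$\G$. By~\ref{facts}\ref{f:tan} and~\ref{facts}\ref{f:vitali},
for $\nu$~almost all~$x$ the plane $T_x = T_x\Sigma$ exists, $h(x) > 0$, and $x$ is
a Lebesgue point, with respect to~$\|V\|$, of~$h$ and of each function
$y \mapsto V^{(y)}(\psi)$. Fix such an~$x$ and put $\theta(x) = 1/h(x)$. Since
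$r^{-m}\nu(\cball xr) \to \am$, we get $r^{-m}\|V\|(\cball xr) \to \theta(x)\am$.
Therefore
\[
  r^{-m} \int_{\cball xr}
  \bigl| V^{(y)}(\psi) - \theta(x) V^{(x)}(\psi)\,h(y) \bigr| \ud\|V\|(y) \to 0
  \qquad \text{as $r \downarrow 0$} \,.
\]
So the measure $V^{(\cdot)}(\psi)\|V\|$ has the same blow-up at~$x$ as
$\theta(x)V^{(x)}(\psi)\,\nu$, namely $\theta(x)V^{(x)}(\psi)\,\HM^m \restrict T_x$.
As the functions~$\psi$ are dense, this means that
\[
  V_{x,r} \to (\HM^m \restrict T_x) \times \theta(x) V^{(x)} \,.
\]
Now~\ref{lem:blowup} shows that, for $\nu$~almost all~$x$,
\begin{equation}\label{eq:pointwise}
  \theta(x) V^{(x)}(\jac_{T_x}) \ge 1 \,, \qquad
  \theta(x) V^{(x)}(F^x) \ge F(x,T_x) + c(x)(\theta(x) - 1) \,.
\end{equation}
The first inequality implies $\theta(x) \ge 1$. The second one
and~\eqref{eq:lower} then yield
\begin{multline}\label{eq:chain}
  \mu \ge \Phi_F(V) \ge \int_{\{h > 0\}} V^{(x)}(F^x) \ud\|V\|(x)
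  = \int \theta(x) V^{(x)}(F^x) \ud\nu(x) \\
  \ge \int F(x,T_x) \ud\nu(x) = \Phi_F(\Sigma^{\rr}) \ge \mu \,.
\end{multline}

Hence equality holds throughout. Since $F > 0$, it follows that $h > 0$ almost
everywhere with respect to~$\|V\|$. So $\|V\|(\Sigma^{\uu}) = 0$, and
$\HM^m(\Sigma^{\uu}) = 0$ by~\eqref{eq:ac}. Thus $X$ is $(\HM^m,m)$~rectifiable and
$\Phi_F(X) = \mu$. Next, $\theta(x) V^{(x)}(F^x) = F(x,T_x)$ for $\nu$~almost
all~$x$. As $c(x) > 0$, the second inequality in~\eqref{eq:pointwise} forces
$\theta(x) = 1$. The first one then forces $V^{(x)}$ to be the Dirac measure
at~$T_x$. Therefore $V = \var(\Sigma^{\rr}) = \var(X)$. Choosing
$S, S_k \in \mathcal C$ with $S \cap U = X$ and $S_k \cap U = E_k'$, we obtain
\ref{m:rect}--\ref{m:haus} and the last sentence of the theorem.

\smallskip
It remains to arrange~\ref{m:bdd}. Assume that $\R^n \setminus U$ is compact and
that the initial sequence consists of compact sets, so that each~$E_i$ is bounded.
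If $\Sigma$ were unbounded, $U$ would contain infinitely many disjoint closed unit
balls centred on~$\Sigma$. This is impossible by~\ref{thm:density}, since $\|V\|$
is finite. Choose a closed cube~$Q$ with
$\Sigma \cup (\R^n \setminus U) \subseteq \Int Q$. Then
$\liminf_i \Phi_F(E_i \cap \Int Q) \ge \Phi_F(V) = \mu$, so
$\HM^m(E_i \setminus Q) \to 0$.

The nearest point projection~$p$ onto~$Q$ is the composition of the nearest point
projections~$p_H$ onto the $2n$ closed half-spaces $H \supseteq Q$ determined by
the faces of~$Q$. Each~$p_H$ takes a bounded competitor~$E$ to a bounded
competitor. To see this, choose $z \in \Bdry H$ and $r > 0$ with
$E \subseteq \cball zr$. Let $\chi : \R^n \to [0,1]$ be continuous, equal to~$1$ on
$\cball zr$ and to~$0$ outside $\cball z{2r}$. The map
$y \mapsto y + \chi(y)(p_H(y) - y)$ agrees with~$p_H$ on~$E$ and satisfies the
hypotheses of~\ref{lem:continuous} with $Z = \cball z{2r} \setminus \Int H$.

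Thus each $p[E_i]$ is a competitor. As $\Lip p \le 1$, we have
$\HM^m(p[E_i] \sd E_i) \le 2\,\HM^m(E_i \setminus Q) \to 0$. We may therefore run
the first part of the proof with $(p[E_i])$ in place of~$(E_i)$ and the same~$V$.
The set~$\Omega$ of~\ref{lem:comb} is now bounded, and~\ref{m:bdd} follows.
\end{proof}

\begin{remark}
Positivity of~$c$ was used only to obtain $\theta = 1$, and hence
only for~\ref{thm:main}\ref{m:var}. If the inequality in~\ref{def:elliptic} holds
merely with $c = 0$, then \eqref{eq:chain} is unaffected and all the other
conclusions of~\ref{thm:main} remain true.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\small
\begin{thebibliography}{DGM17}
\addcontentsline{toc}{section}{\numberline{}References}

\bibitem[AFP00]{AFP00} L.~Ambrosio, N.~Fusco, and D.~Pallara.
\emph{Functions of bounded variation and free discontinuity problems}.
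Oxford University Press, 2000.

\bibitem[All72]{All72} W.~K. Allard. On the first variation of a varifold.
\emph{Ann. of Math. (2)}, 95:417--491, 1972.

\bibitem[Alm68]{Alm68} F.~J. Almgren, Jr. Existence and regularity almost
everywhere of solutions to elliptic variational problems among surfaces of varying
topological type and singularity structure. \emph{Ann. of Math. (2)}, 87:321--391,
1968.

\bibitem[BWY23]{BWY23} G.~Basso, S.~Wenger, and R.~Young. Undistorted fillings in
subsets of metric spaces. \emph{Adv. Math.}, 423, 2023. arXiv:2112.11905.

\bibitem[DDG16]{DDG16} G.~De~Philippis, A.~De~Rosa, and F.~Ghiraldin. A direct
approach to Plateau's problem in any codimension. \emph{Adv. Math.}, 288:59--80,
2016.

\bibitem[DDG20]{DDG20} G.~De~Philippis, A.~De~Rosa, and F.~Ghiraldin. Existence
results for minimizers of parametric elliptic functionals. \emph{J. Geom. Anal.},
30, 2020. arXiv:1704.07801.

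\bibitem[DGM17]{DGM17} C.~De~Lellis, F.~Ghiraldin, and F.~Maggi. A direct approach
to Plateau's problem. \emph{J. Eur. Math. Soc.}, 19:2219--2240, 2017.

\bibitem[DK20]{DK20} A.~De~Rosa and S.~Kolasi\'nski. Equivalence of the ellipticity
conditions for geometric variational problems. \emph{Comm. Pure Appl. Math.}, 73,
2020. arXiv:1810.07262.

\bibitem[DS00]{DS00} G.~David and S.~Semmes. Uniform rectifiability and
quasiminimizing sets of arbitrary codimension. \emph{Mem. Amer. Math. Soc.},
144(687), 2000.

\bibitem[Fan16]{Fan16} Y.~Fang. Existence of minimizers for the Reifenberg Plateau
problem. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 16:817--844, 2016.

\bibitem[Fed47]{Fed47} H.~Federer. Dimension and measure.
\emph{Trans. Amer. Math. Soc.}, 62:536--547, 1947.

\bibitem[Fed69]{Fed69} H.~Federer. \emph{Geometric measure theory}. Springer, 1969.

\bibitem[FF60]{FF60} H.~Federer and W.~H. Fleming. Normal and integral currents.
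\emph{Ann. of Math. (2)}, 72:458--520, 1960.

\bibitem[FK18]{FK18} Y.~Fang and S.~Kolasi\'nski. Existence of solutions to a
general geometric elliptic variational problem. \emph{Calc. Var. Partial
Differential Equations}, 57, 2018. arXiv:1704.06576.

\bibitem[Gut17]{Gut17} L.~Guth. Volumes of balls in Riemannian manifolds and Uryson
width. \emph{J. Topol. Anal.}, 9, 2017. arXiv:1504.07886.

\bibitem[HP17]{HP17} J.~Harrison and H.~Pugh. General methods of elliptic
minimization. \emph{Calc. Var. Partial Differential Equations}, 56, 2017.
arXiv:1603.04492.

\bibitem[HW41]{HW41} W.~Hurewicz and H.~Wallman. \emph{Dimension theory}.
Princeton University Press, 1941.

\bibitem[Lab21]{Lab21} C.~Labourie. Weak limits of quasiminimizing sequences.
\emph{J. Geom. Anal.}, 31, 2021. arXiv:2002.08876.

\bibitem[Lab22]{Lab22} C.~Labourie. Solutions of the (free boundary) Reifenberg
Plateau problem. \emph{Adv. Calc. Var.}, 15, 2022. arXiv:2002.09376.

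\bibitem[LN05]{LN05} J.~R. Lee and A.~Naor. Extending Lipschitz functions via
random metric partitions. \emph{Invent. Math.}, 160:59--95, 2005.

\bibitem[Mat95]{Mat95} P.~Mattila. \emph{Geometry of sets and measures in Euclidean
spaces}. Cambridge University Press, 1995.

\bibitem[Pap20]{Pap20} P.~Papasoglu. Uryson width and volume.
\emph{Geom. Funct. Anal.}, 30, 2020. arXiv:1909.03738.

\bibitem[Rei60]{Rei60} E.~R. Reifenberg. Solution of the Plateau problem for
$m$-dimensional surfaces of varying topological type. \emph{Acta Math.},
104:1--92, 1960.

\bibitem[Szp37]{Szp37} E.~Szpilrajn. La dimension et la mesure.
\emph{Fund. Math.}, 28:81--89, 1937.

\bibitem[Whi99]{Whi99} B.~White. The deformation theorem for flat chains.
\emph{Acta Math.}, 183:255--271, 1999.

\end{thebibliography}
}

\end{document}
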